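\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem*{main}{Main Theorem}
\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rems}[subsubsection]{Remarks}
\newtheorem{exam}[subsubsection]{Example}

\def\Vir{{\rm Vir}}
\def\Frac{{\rm Frac}}
\def\Spec{{\rm Spec}}
\def\tr{{\rm tr}}
\def\ad{{\rm ad}}
\def\gr{{\rm gr}}
\def\bfZ{{\bf Z}}
\def\bfQ{{\bf Q}}
\def\bfC{{\bf C}}
\def\bfF{{\bf F}}
\def\calO{{\mathcal O}}
\def\calW{{\mathcal W}}
\def\gothg{{\mathfrak g}}
\def\gothh{{\mathfrak h}}
\def\eps{\varepsilon}
\def\vac{|0\rangle}
\def\ol{\overline}

\begin{document}

\title{$W$-algebras as Non-Archimedean Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algebras of fractions are defined for $p$-adic vertex algebras. The Weyl group
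is shown to act on the fractions of free bosons, with the fractions of the
principal $W$-algebra as its invariants. This holds for every simple Lie
algebra, every level, and every prime $p$ not dividing the order of the Weyl
group.
\end{abstract}

\maketitle

\section{Introduction}

Non-Archimedean vertex algebras were introduced by Kac, in joint work with
Berkovich \cite{K}, and over $p$-adic fields by Franc and Mason \cite{FM}. The
states form a Banach space, and the products $a_{(n)}b$ are only required to
tend to zero as $n\to+\infty$. An operator product expansion may therefore have
an essential singularity. The noncommutative examples in both papers are
completions of ordinary vertex algebras, and one would like to know what the
larger category contains that the ordinary one does not. We show that it
contains the missing Weyl symmetry of $W$-algebras.

Let $\gothg$ be a simple Lie algebra with simple roots
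$\alpha_1,\dots,\alpha_r$ and Weyl group $W$. Normalize the invariant form so
that short roots have square length $2$, and put
$\ell_i=(\alpha_i|\alpha_i)/2$. Let $R$ be a commutative ring in which $|W|$ is
invertible, let $\eps_1,\eps_2\in R$, and let $\gothh$ be the root lattice
tensored with $R$. The {\it free boson} vertex algebra $\pi=\pi_R$ is generated
by fields $a(z)=\sum a_nz^{-n-1}$, $a\in\gothh$, with
$$
[a_m,b_n]=-\eps_1\eps_2\,m\,(a|b)\,\delta_{m,-n}\ .
$$
Let $A_i\subset\pi$ be the subalgebra generated by
$\alpha_i^\perp\subset\gothh$ and the Virasoro element
$$
\omega_i=\ {:}\alpha_i\alpha_i{:}+2(\eps_1+\ell_i\eps_2)\,T\alpha_i\ .
$$
Following Feigin and Frenkel, the {\it principal $W$-algebra} is
$\calW=\calW_R=\bigcap_iA_i$, and its inclusion in $\pi$ is the {\it Miura
map}. The level $k$ is given by $k+h^\vee=-\eps_1/(\ell\eps_2)$, where
$\ell=\max_i\ell_i$. (See \S\ref{subsec-W} for the comparison with
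Drinfeld--Sokolov reduction.)

The Miura map is the affine counterpart of the Harish-Chandra homomorphism,
whose image is the ring of Weyl invariants. But in general the linear action of
$W$ on $\pi$ does not fix $\calW$, and one describes $\calW$ by screening
operators instead. The Weyl group survives in the reflection operators of
\cite{ZZ} and \cite{MO}. These map one Fock module to another and have
infinitely many poles as functions of the highest weight. They are not
automorphisms of $\pi$.

Now let $K$ be a complete discretely valued field of characteristic zero, with
ring of integers $\calO$ and residue characteristic $p>0$. Modulo each power of
$p$, free bosons have a large center. Inverting central elements and passing to
the limit, we obtain non-Archimedean vertex $K$-algebras $\Frac(\pi)$ and
$\Frac(\calW)$ (Definition \ref{def-frac}).

\begin{main}
Assume that $p$ does not divide $|W|$, and let $\eps_1,\eps_2\in\calO$ be
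arbitrary. Then $W$ acts faithfully on $\Frac(\pi)$ by isometric automorphisms,
with the following properties:
\begin{itemize}
\item[(i)] $\Frac(\pi)^W=\Frac(\calW)$, and every isometric automorphism of
$\Frac(\pi)$ which is the identity on $\calW$ belongs to $W$;
\item[(ii)] $H\mapsto\Frac(\pi)^H$ is a bijection from the subgroups of $W$
to the closed vertex $K$-subalgebras between $\Frac(\calW)$ and $\Frac(\pi)$;
\item[(iii)] if $\eps_1\eps_2\ne0$ and $k+h^\vee\notin\bfQ_{>0}$, then the
ordinary $W$-algebra is the set of Weyl invariants in the ordinary free boson
algebra:
$$
\calW_K=\{v\in\pi_K\mid wv=v\ \text{ for all }w\in W\}\ ;
$$
\item[(iv)] if $\eps_1\eps_2(\eps_1+\ell_i\eps_2)\ne0$, then
$(\alpha_i)_{(n)}s_i(\alpha_i)\ne0$ for infinitely many $n>0$, where $s_i$ is
the simple reflection.
\end{itemize}
\end{main}

Thus the Miura map is a Galois extension with Galois group $W$. This holds at
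every level in $K$, including the critical one. No small parameter is involved,
since $\eps_1$ and $\eps_2$ may be units. For $\gothg=sl_2$ it says that the
Virasoro algebra of any central charge $1+6(\eps_1+\eps_2)^2/\eps_1\eps_2$ is
birationally a $\bfZ/2$-orbifold of a free boson. Part (iv) shows that the
non-Archimedean axioms are needed: under its hypothesis, no ordinary vertex
subalgebra of $\Frac(\pi)$ contains $\pi$ and is stable under $W$. We also show
that on Fock modules the reflection is implemented by the Liouville reflection
operator. As a result, matrix elements of that operator depend $p$-adically
continuously on the mode number (Theorem \ref{theor-Liouville}).

Algebras of fractions are constructed in \S\ref{sec-frac}. The heart of the
paper is \S\ref{sec-Vir}. There we prove that in characteristic $p$ a free boson
can be recovered from its stress tensor, after inverting one central element and
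extracting one square root (Theorem \ref{theor-rankone}). The Main Theorem is
deduced in \S\ref{sec-Weyl}.

The closest earlier results on Weyl symmetry concern commutative rings. Frenkel
and Hernandez \cite{FH} defined a Weyl group action on a sum of completions of a
ring of Laurent polynomials, and proved that the invariant Laurent polynomials
form the ring of $q$-characters. Inoue \cite{I} had found such an action at
roots of unity. In characteristic $p$, the central elements $\psi_j$ used below
come from Arakawa and Wang \cite{AW}. Dhillon and Losev \cite{DL} discovered
that their classical Miura transforms give the Harish-Chandra center of an
affine vertex algebra at noncritical level. Propositions \ref{prop-mu} and
\ref{prop-center} are analogues of this for $W$-algebras, and as in \cite{DL} we
pass from rank one to higher rank by intersecting subalgebras. Our localization
is a $p$-adic relative of the $\hbar$-adic one in \cite{AKM}, and Lemma
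\ref{lem-power} adapts a familiar fact on associative algebras (see \cite{SV}).

\section{Vertex algebras of fractions}\label{sec-frac}

Throughout, $\varpi$ is a uniformizer of $\calO$, the residue field is $\Bbbk$,
and $p$ is odd.

\subsection{The center}\label{subsec-center}
Ordinary vertex algebras over a commutative ring are understood as in \cite{Bo}
and \cite{M}, and $T^{(n)}v=v_{(-n-1)}\vac$. The {\it center} $Z(V)$ consists of
all $c$ with $c_{(n)}=0$ for $n\ge0$; equivalently, $v_{(n)}c=0$ for all
$v\in V$ and $n\ge0$. The product $cv=c_{(-1)}v$ makes $Z(V)$ a commutative ring
and $V$ a module over it. All modes are $Z(V)$-linear, and
$$
Y(cv,z)=Y(c,z)Y(v,z)\ ,\qquad Y(c,z)=\sum_{n\ge0}(T^{(n)}c)z^n\ .
$$
If $S\subset Z(V)$ is multiplicative, the module $S^{-1}V$ is a vertex algebra
with
\begin{equation}\label{eq-loc}
Y(v/s,z)=Y(s,z)^{-1}Y(v,z)\ .
\end{equation}
Indeed, the ring homomorphism $c\mapsto Y(c,z)$ extends uniquely to
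$S^{-1}Z(V)$ and makes it a commutative vertex algebra. Then $S^{-1}V$ is the
quotient of $S^{-1}Z(V)\otimes V$ by the span of the elements
$c'c\otimes v-c'\otimes cv$, and this span is an ideal.

\subsection{Models and their localization}

\begin{defin}
A {\it model} is a $\varpi$-adically complete torsion free $\calO$-module $A$,
with a vacuum vector and bilinear products $a_{(n)}b$, such that every
$A/\varpi^nA$ is an ordinary vertex algebra. In this section we write
$A_n=A/\varpi^nA$. A bar always denotes reduction modulo $\varpi$.
\end{defin}

Give $A[1/\varpi]$ the norm with unit ball $A$. Then $a\mapsto Y(a,z)$ is an
isometry, and the axioms of a vertex algebra hold modulo every $\varpi^n$. Hence
$A[1/\varpi]$ is an admissible vertex $K$-algebra in the sense of \cite{K}. The
completion of an ordinary torsion free vertex $\calO$-algebra is a model, and we
denote it by the same letter when we localize it.

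\begin{lem}\label{lem-power}
Let $c\in A_n$ be central modulo $\varpi$. Applying the operation
$c\mapsto(c_{(-1)})^p\vac$ to it $n$ times gives a central element of $A_n$,
which lifts $\ol c^{\,p^n}$.
\end{lem}

\begin{proof}
Suppose $c$ is central modulo $\varpi^j$, with $j\ge1$. For $v\in A_n$ and
$m\ge0$, the commutator formula gives $[v_{(m)},c_{(-1)}]=\varpi^jX$, where $X$
is a sum of modes. Since $X$ commutes with $c_{(-1)}$ modulo $\varpi$,
$$
v_{(m)}(c_{(-1)})^p\vac\equiv p\,\varpi^jX(c_{(-1)})^{p-1}\vac\equiv0
\pmod{\varpi^{j+1}}\ .
$$
The lemma follows by induction on $j$.
\end{proof}

\begin{prop}\label{prop-loc}
Let $A$ be a model and let $S\subset Z(\ol A)$ be multiplicative. There is a
homomorphism of models $A\to A\langle S^{-1}\rangle$ whose reduction is
$\ol A\to S^{-1}\ol A$. A homomorphism of models $A\to B$ whose reduction maps
$S$ into $Z(\ol B)^\times$ extends uniquely to $A\langle S^{-1}\rangle$.
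\end{prop}

\begin{proof}
Let $S_n$ be the set of central elements of $A_n$ with reduction in $S$. By
Lemma \ref{lem-power}, a power of every element of $S$ lifts to $S_n$. So
$S_n^{-1}A_n$ reduces to $S^{-1}\ol A$. It is flat over $\calO/\varpi^n$, being
a filtered colimit of copies of $A_n$.

The reduction of $S_{n+1}^{-1}A_{n+1}$ modulo $\varpi^n$ is the localization of
$A_n$ by a subset of $S_n$. All elements of $S_n$ act invertibly on it, because
they do so modulo $\varpi$. Hence it equals $S_n^{-1}A_n$, and we put
$A\langle S^{-1}\rangle=\varprojlim S_n^{-1}A_n$.

Given $A\to B$ as in the statement and $s\in S_n$, the image of $s^{p^n}$ in
$B_n$ is central by Lemma \ref{lem-power}, and it is invertible. Every fraction
can be written with such a denominator, so \eqref{eq-loc} gives a unique
extension.
\end{proof}

\begin{defin}\label{def-frac}
A model $A\ne0$ is {\it integral} if all nonzero elements of $Z(\ol A)$ act
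injectively on $\ol A$. In this case we put $Q(A)=A\langle S^{-1}\rangle$ for
$S=Z(\ol A)\setminus\{0\}$. The {\it algebra of fractions} of $A$ is the vertex
$K$-algebra $\Frac(A)=Q(A)[1/\varpi]$.
\end{defin}

The center of $\ol{Q(A)}$ is the field of fractions of $Z(\ol A)$. By
Proposition \ref{prop-loc}, automorphisms of $A$ extend to $Q(A)$, and
$Q(A\langle d^{-1}\rangle)=Q(A)$ for every nonzero $d\in Z(\ol A)$.

\subsection{Quadratic extensions}

\begin{lem}\label{lem-quadratic}
Let $A\to B$ be a homomorphism of models which is injective modulo $\varpi$,
and let $B$ be integral. Let $d',\Theta$ be nonzero central elements of $\ol B$
with $d',\Theta^2\in\ol A$, and put $d=d'\Theta^2$. Assume that
$\ol A\cap\ol A\Theta=0$, and that $\ol B$ is generated by elements $v$ such
that $d'v\in\ol A+\ol A\Theta$. Then
\begin{itemize}
\item[(i)] $\ol B[d^{-1}]=\ol A[d^{-1}]\oplus\ol A[d^{-1}]\Theta$;
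\item[(ii)] there is a unique automorphism $s$ of $B\langle d^{-1}\rangle$ which
is the identity on $A$ and whose reduction takes $\Theta$ to $-\Theta$. It has
order two.
\end{itemize}
\end{lem}

\begin{proof}
Replace $A$ and $B$ by their localizations at $d$. Suppose that
$\vartheta\in Z(B_n)$, and that $\delta=\vartheta^2$ is an invertible element of
$A_n$. Then
$$
Y(\vartheta,z)=\vartheta\,\bigl(\delta^{-1}Y(\delta,z)\bigr)^{1/2}\ ,
$$
where the square root has constant term $1$. Since $p$ is odd, its coefficients
lie in $A_n$. It follows that $A_n+A_n\vartheta$ is a vertex subalgebra, and
that its two summands multiply as the parts of a $\bfZ/2$-grading. Taking $n=1$
and $\vartheta=\Theta$, we get (i).

For any $n$, Lemma \ref{lem-power} gives $\delta\in A_n\cap Z(B_n)$ lifting
$\Theta^{2p^n}$, and an element of $Z(B_n)$ lifting $\Theta^{p^n}$. By Hensel's
lemma in the ring $Z(B_n)$, the latter can be corrected to a square root
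$\vartheta$ of $\delta$. The map $A_n\oplus A_n\to B_n$,
$(u,v)\mapsto u+\vartheta v$, is bijective modulo $\varpi$ by (i), so it is
bijective by flatness. Therefore $u+\vartheta v\mapsto u-\vartheta v$ is an
automorphism of $B_n$.

Any automorphism $s$ of $B_n$ with the required properties satisfies
$(s\vartheta-\vartheta)(s\vartheta+\vartheta)=0$. The first factor is
invertible, so $s\vartheta=-\vartheta$. This gives uniqueness, and hence
compatibility as $n$ varies.
\end{proof}

\section{The Virasoro algebra in characteristic $p$}\label{sec-Vir}

\subsection{One free boson}\label{subsec-boson}
In this section $\gothg=sl_2$ and $a=\alpha_1$. Put $\eps=\eps_1+\eps_2$ and
$g=-2\eps_1\eps_2$. Then $\pi=R[a_{-1},a_{-2},\dots]$ and
$[a_m,a_n]=gm\,\delta_{m,-n}$. The element $\omega=a_{-1}^2+2\eps a_{-2}$ has
modes
\begin{equation}\label{eq-modes}
\omega_n=\omega_{(n+1)}=\sum_{m\in\bfZ}{:}a_ma_{n-m}{:}-2\eps(n+1)a_n\ ,
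\end{equation}
and $[\omega_m,\omega_n]=2g(m-n)\omega_{m+n}$ up to a scalar multiple of
$\binom{m+1}{3}\delta_{m,-n}$. The subalgebra $\Vir$ generated by $\omega$ is
spanned by the ordered monomials in $\omega_{-2},\omega_{-3},\dots$ applied to
$\vac$. In the Fock module $F_x$, where $a_0=x$, the highest weight vector
satisfies
\begin{equation}\label{eq-Fock}
\omega_0|x\rangle=(x^2-2\eps x)|x\rangle\ ,\qquad
\omega_{-1}|x\rangle=2x\,a_{-1}|x\rangle\ .
\end{equation}

The following terms are used in any rank. The {\it weight} is the grading in
which $a_{-n}$ has weight $n$. The {\it degree} of $v\in\pi$ is its total degree
as a polynomial, and its {\it symbol} is its part of top degree. The associated
graded algebra $\gr\,\pi$ is the commutative vertex algebra of polynomials in
the $a_{-n}$. Over a field it is a domain.

Over any field of characteristic not $2$, the elements $T^{(n)}(a^2)$, $n\ge0$,
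of $\gr\,\pi$ are algebraically independent. So the ordered monomials form a
basis of $\Vir$, which is thus the universal Virasoro vertex algebra.

We shall often use the following {\it specialization principle}. Let $R$ be a
domain. If finitely many vectors of a given weight are linearly independent over
every residue field of $R$, then they span a direct summand of $\pi_R$. Hence an
element of $\pi_R$ which lies in their span over the field of fractions lies in
their span over $R$, and so over every $R$-algebra.

\subsection{Two central fields}
For the rest of the section, $R$ is an algebra over $\bfF_p[\eps_1,\eps_2]$. The
elements $a_{-n}^p$ and $a_{-pn}$ generate a central subalgebra $Z\subset\pi$.
Its fields are series in $t=z^p$. The operator $\partial=T^{(p)}$ is a
derivation of $Z$, with $\partial^p=0$ and $Y(\partial c,z)=\partial_tY(c,z)$.
For $j=1,2$ put
$$
\lambda_j=\eps_j^{p-1}\ ,\quad \eta_j=\eps^p-\lambda_j\eps\ ,\quad
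\psi_j=a_{-1}^p-\lambda_ja_{-p}\ ,\quad
\mu_j=\psi_j^2+2\eta_j\,\partial\psi_j\ .
$$
Thus $\eta_1=\eps_2(\lambda_2-\lambda_1)$, $\eta_2=\eps_1(\lambda_1-\lambda_2)$,
and
\begin{equation}\label{eq-psi}
Y(\psi_j,z)=\sum_{n\in\bfZ}(a_n^p-\lambda_ja_{pn})\,t^{-n-1}\ .
\end{equation}

\begin{prop}\label{prop-mu}
The elements $\mu_1$ and $\mu_2$ lie in $\Vir$.
\end{prop}

\begin{proof}
By specialization and symmetry, we may take $R=\bfF_p(\eps_1,\eps_2)$ and $j=1$.
Write $\psi=\psi_1$ and $q=2\eps_1$. We use the first differential of the
Drinfeld--Sokolov complex of $sl_2$, which we write out directly.

Consider the Lie algebra with basis $a,e,c$ and brackets $[a,e]=qe$, $[a,c]=qc$,
$[e,c]=0$. Give it the invariant form whose only nonzero value on basis vectors
is $(a,a)=g$. Let $\widetilde E$ be its universal affine vertex algebra, and let
$E$ be the subalgebra generated by $a$ and $e$. By \eqref{eq-psi} and
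$q^{p-1}=\lambda_1$, the element $\psi$ is central in $E$.
\medskip

Step 1. {\it There is a derivation $D:E\to\widetilde E$ with $Da=c$ and
$De=-2y$, where $y=a_{(-1)}c+\eps_2Tc$.} We check the linearized defining
relations of $E$. First, $a_{(n)}c+c_{(n)}a=0$ for $n\ge0$. Next,
$a_{(0)}y=qy$, $a_{(1)}y=(g+q\eps_2)c=0$, and the higher products vanish.
Finally, $e_{(0)}y=-qe_{(-1)}c$ and $e_{(n)}y=0$ for $n\ge1$. By skew symmetry,
$e_{(n)}y+y_{(n)}e=0$ for $n\ge0$.
\medskip

Step 2. {\it $D$ annihilates $\omega'=\omega+e$, $\psi$ and
$e^p=(e_{(-1)})^p\vac$.} One has
$D\omega=2a_{(-1)}c+(2\eps-q)Tc=2y$. For any $v\in E$,
$$
D\bigl((v_{(-1)})^p\vac\bigr)
=\bigl((\ad\,v_{(-1)})^{p-1}(Dv)_{(-1)}\bigr)\vac\ .
$$
For $v=a$ this is $\lambda_1c_{(-p)}\vac$. For $v=e$ it is zero, since $e$
commutes with $e_{(0)}y$.

Moreover, $\omega_{(0)}e=2qa_{(-1)}e$, $\omega_{(1)}e=(q^2-2\eps q)e=2ge$, and
the higher products vanish. By skew symmetry, $\omega'$ satisfies the same
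relations as $\omega$. Let $\Vir'$ be the subalgebra it generates.
\medskip

Step 3. {\it The kernel of $D$ is $\Vir'\otimes R[T^{(pn)}\psi:n\ge0]$.} Filter
$\widetilde E$ by giving $a,e,c$ the degrees $1,2,1$. Then $\gr\,E$ is the
polynomial ring in the variables $T^{(n)}a$ and $x_n=T^{(n)}(a^2+e)$. In these
variables,
$$
\gr\,D=\sum_n(T^{(n)}c)\,\frac{\partial}{\partial(T^{(n)}a)}\ .
$$
Its kernel is generated by the $x_n$ and the $(T^{(n)}a)^p$. These are the
symbols of $T^{(n)}\omega'$ and $T^{(pn)}\psi$, and the claim follows by
induction on the degree.
\medskip

Step 4. Give $e$ weight $2$. By Steps 2 and 3,
$$
e^p=u+v\psi+\alpha\psi^2+\beta\,\partial\psi\ ,
$$
where $u,v\in\Vir'$ have weights $2p$ and $p$, and $\alpha,\beta\in R$. The
symbol of $e^p$ is $x_0^p-a^{2p}$, so $\alpha=-1$. Applying $T$ gives
$Tu+(Tv)\psi=0$, and hence $Tv=0$.

Suppose $v\ne0$, and let $x_n$ be the last variable in its symbol. Then
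$n\le p-2$, so $Tx_n=(n+1)x_{n+1}\ne0$. Since $T$ annihilates the symbol, $x_n$
occurs in it only through $x_n^p$. This is impossible in weight $p$. Thus $v=0$.
Setting $e=0$, we find that $\psi^2-\beta\,\partial\psi\in\Vir$.

The weight-preserving mode of this element acts on $|x\rangle$ by
$f^2+\beta f$, where $f=x^p-\lambda_1x$. This must be a polynomial in
$x^2-2\eps x$. So it is invariant under $x\mapsto2\eps-x$, that is, under
$f\mapsto2\eta_1-f$. Hence $\beta=-2\eta_1$.
\end{proof}

\subsection{The $p$-curvature}
Let $C$ be a commutative $\bfF_p$-algebra with a derivation $\partial$ such that
$\partial^p=0$. For $\mu,\eta\in C$ with $\partial\eta=0$, consider the operator
$$
\nabla=2\eta\,\partial+\begin{pmatrix}0&\mu\\1&0\end{pmatrix}
$$
on $C^2$. Its $p$-curvature $\Psi=\nabla^p$ is $C$-linear. It has trace zero,
because $\nabla$ acts on $\Lambda^2C^2$ as $2\eta\partial$. Put
$$
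\theta=\Psi_{21}\ ,\qquad\theta'=\Psi_{11}\ ,\qquad
\Phi=\tfrac12\tr\,\Psi^2\ .
$$
These are universal polynomials in $\eta,\mu,\partial\mu,\dots$, and $\Psi^2$ is
the scalar $\Phi$. Expanding $\nabla^p$ shows that $\theta$ is
$\mu^{(p-1)/2}$ plus $\eta$ times terms of lower degree in $\mu$ and its
derivatives.

\begin{lem}\label{lem-curv}
(i) If $\mu=\psi^2+2\eta\,\partial\psi$ and
$\Theta=\psi^p+\eta^{p-1}\partial^{p-1}\psi$, then $\Theta=\theta\psi+\theta'$
and $\Theta^2=\Phi$.

(ii) The derivative of $\Phi$ with respect to $\mu$, in the direction $\nu$,
is $\eta^{p-1}\partial^{p-1}(\theta\nu)$.
\end{lem}

\begin{proof}
(i) The row vector $(1,\psi)$ intertwines $\nabla$ with $2\eta\partial+\psi$,
whose $p$-th power is $\Theta$ by Jacobson's formula. So
$(1,\psi)\Psi=\Theta\,(1,\psi)$, and both equalities follow.

(ii) The derivative of $\Psi$ is $(\ad\nabla)^{p-1}(\nu E_{12})$. Since $\Psi$
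commutes with $\nabla$, the derivative of $\Phi$ is
$\tr\,(\ad\nabla)^{p-1}(\Psi\nu E_{12})=(2\eta\partial)^{p-1}(\theta\nu)$.
\end{proof}

We apply this to $C=Z$ and $(\mu_j,\eta_j)$, and write
$\theta_j,\theta'_j,\Phi_j$ for the results. They lie in $\Vir$ by Proposition
\ref{prop-mu}. The point is that {\it the element $\Theta$ is the same for $j=1$
and $j=2$}. Indeed, for $j=1$ it equals
$$
\Theta=a_{-1}^{p^2}
-\bigl(\lambda_1^p+\lambda_2(\lambda_1-\lambda_2)^{p-1}\bigr)a_{-p}^p
+\lambda_1\lambda_2(\lambda_1-\lambda_2)^{p-1}a_{-p^2}\ ,
$$
and the coefficients are symmetric in $\lambda_1,\lambda_2$. Therefore
\begin{equation}\label{eq-Theta}
\Theta=\theta_j\psi_j+\theta'_j\ ,\qquad\Theta^2=\Phi_1=\Phi_2\in\Vir\ .
\end{equation}
Over $\bfF_p[\eps_1,\eps_2]$ one has $\theta_1\equiv\theta_2$ modulo
$\lambda_1-\lambda_2$. So the element
$$
\theta_0=\frac{\lambda_1\theta_2-\lambda_2\theta_1}{\lambda_1-\lambda_2}
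$$
is defined over this ring, and hence over every $R$. It lies in $Z\cap\Vir$ by
specialization. Each of $\theta_0,\theta_1,\theta_2$ has weight $p(p-1)$ and
symbol $a_{-1}^{p(p-1)}$.

\subsection{Recovering the boson from its stress tensor}

\begin{theor}\label{theor-rankone}
One has $\Vir\cap\Vir\,\Theta=0$ and
$\theta_0\theta_1\theta_2\,a\in\Vir+\Vir\,\Theta$.
\end{theor}

\begin{proof}
Over a field, symbols of elements of $\Vir$ have even degree, and $\Theta$ has
odd degree. So the ordered monomials and their products with $\Theta$ are
linearly independent over every field. This gives the first claim, and it
reduces the second one to the case $R=\bfF_p(\eps_1,\eps_2)$. By
\eqref{eq-Theta}, it suffices to prove that
\begin{equation}\label{eq-goal}
\theta_0\,a\in\Vir+\Vir\,(\lambda_1\psi_1-\lambda_2\psi_2)\ .
\end{equation}

Let $U$ be the enveloping algebra of the span of the $\omega_{-n}$, $n\ge1$.
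Write $\gr\,U=R[y_1,y_2,\dots]$, where $y_n$ is the symbol of $\omega_{-n}$. Let
$Uv_h$ be the Verma module with $\omega_0v_h=hv_h$. The vector
$v=\omega_{-1}v_0$ is singular, and $N=Uv$ is the kernel of $Uv_0\to\Vir$. The
module $N$ is itself a Verma module, and there is a homomorphism of
$\Vir$-modules
\begin{equation}\label{eq-map}
N\to\pi/\Vir\ ,\qquad v\mapsto a\ .
\end{equation}

On any $\Vir$-module, the field of $\mu_j$ is a series in $t$, because
$T\mu_j=0$. Its coefficients are module endomorphisms. Let $\rho_j$ be the
coefficient of $t^{-1}$. The coefficients of lower powers of $t$ do not raise
the weight, and they annihilate $\vac\in\Vir$. So they vanish on $Uv_0$. Also
$\rho_j\vac=0$, so $\rho_jv_0\in N$. Define $\chi\in U$ by
$$
(\rho_1-\rho_2)v_0=\chi v\ .
$$
The vector $\chi v$ is singular, and we put $N'=N/U\chi v$.
\medskip

Step 1. {\it $\chi a\equiv-(\lambda_1\psi_1-\lambda_2\psi_2)$ modulo $\Vir$.}
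Over $R[h]$ one has
$$
(\rho_1-\rho_2)v_h=(\chi\omega_{-1}+h\xi)v_h
$$
for some $\xi\in U[h]$. Map this equality to $F_x=\pi[x]$. By \eqref{eq-psi},
$\rho_j|x\rangle=2(x^p-\lambda_jx)\psi_j$. Comparing the coefficients of $x$ and
using \eqref{eq-Fock}, we get
$$
-2(\lambda_1\psi_1-\lambda_2\psi_2)=2\chi a-2\eps\,\xi(0)\vac\ .
$$

Step 2. {\it On $N'$ the operators $\rho_1$ and $\rho_2$ coincide and are
injective.} They coincide because $(\rho_1-\rho_2)v=\omega_{-1}\chi v$. The
symbol of $\mu_1$ is $(a^2)^p$, and that of $\mu_1-\mu_2$ is
$$
-2(\lambda_1-\lambda_2)\,a_{-1}^pa_{-p}
=-2(\lambda_1-\lambda_2)\,T^{(p-1)}\bigl((a^2)^{(p+1)/2}\bigr)\ .
$$
For $u\in\Vir$, the top part of $Y(u,z)v_0$ is obtained from the symbol of $u$
by substituting $y(z)=\sum_{n\ge1}y_nz^{n-2}$ for $a^2$ and $\partial_z^{(n)}$
for $T^{(n)}$. Take the coefficient of $z^{-p}$. We see that $\rho_1v_0$ has
symbol $y_1^p$, and that the symbol of $\chi\omega_{-1}$ is
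$-2(\lambda_1-\lambda_2)$ times the residue of $y(z)^{(p+1)/2}$. So the symbol
$\sigma$ of $\chi$ satisfies
$$
\sigma\equiv-(\lambda_1-\lambda_2)\,y_2^{(p-1)/2}\pmod{y_1}\ .
$$
Now $\rho_1$ acts on $\gr\,N'=R[y_1,y_2,\dots]/(\sigma)$ as multiplication by
$y_1^p$. This is injective, since $y_1$ does not divide $\sigma$.
\medskip

Step 3. By Step 2, the field of $\mu_j$ on $N'$ has the form
$\rho\,t^{-1}+m_j(t)$, where $\rho=\rho_1$ and $m_j(t)$ is a power series. By
\eqref{eq-Theta},
\begin{equation}\label{eq-fields}
\Phi\bigl(\rho\,t^{-1}+m_1(t),\eta_1\bigr)
-\Phi\bigl(\rho\,t^{-1}+m_2(t),\eta_2\bigr)=0\quad\text{on }N'\ .
\end{equation}
Regard the coefficient of $t^{-p}$ in the $j$-th term as a polynomial in $\rho$
and the coefficients of $m_j$. It vanishes for $\rho=0$. By Lemma
\ref{lem-curv}(ii), its part linear in $\rho$ is the coefficient of $t^{-p}$ in
$\eta_j^{p-1}\partial_t^{p-1}\bigl(\theta(m_j,\eta_j)\rho\,t^{-1}\bigr)$. This
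equals $-\eta_j^{p-1}\rho\,\widehat\theta_j$, where
$\widehat\theta_j=\theta(m_j,\eta_j)|_{t=0}$. Thus \eqref{eq-fields} gives
$\rho\,\Gamma=0$ on $N'$, with
$$
\Gamma=\eta_2^{p-1}\widehat\theta_2-\eta_1^{p-1}\widehat\theta_1+\rho\,\Gamma'\ .
$$
Here $\Gamma'$ is a polynomial in the modes of $\mu_1$ and $\mu_2$. By Step 2,
$\Gamma=0$ on $N'$. In other words, $\Gamma v\in U\chi v$.
\medskip

Step 4. On $\pi$ the operator $\rho$ is zero, and $\widehat\theta_j$ is
multiplication by $\theta_j$. So $\Gamma$ acts on $\pi$ as multiplication by
$$
\eta_2^{p-1}\theta_2-\eta_1^{p-1}\theta_1=(\lambda_1-\lambda_2)^p\,\theta_0\ .
$$
Applying \eqref{eq-map} to the inclusion $\Gamma v\in U\chi v$ and using Step 1,
we obtain \eqref{eq-goal}.
\end{proof}

Now let $\eps_1,\eps_2\in\calO$. Theorem \ref{theor-rankone} over $\Bbbk$
verifies the hypotheses of Lemma \ref{lem-quadratic} for $\Vir\subset\pi$. With
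$d=\theta_0\theta_1\theta_2\Theta^2$, we obtain an involution $s$ of
$\pi\langle d^{-1}\rangle$ which fixes $\omega$. We call it the {\it
reflection}.

\begin{exam}
Let $p=3$. Then $\theta_j=\mu_j$ for $j=1,2$, and
$\theta_0=\omega_{-2}^3\vac$. The element $\chi$ is
$(\lambda_2-\lambda_1)\omega_{-2}$, and the proof above gives
$$
s(a)\equiv a+\frac{\Theta}{\mu_1\mu_2}\,\omega_{-2}^2\vac\pmod\varpi\ .
$$
\end{exam}

\section{The Weyl group action}\label{sec-Weyl}

\subsection{$W$-algebras over rings}\label{subsec-W}
We return to an arbitrary $\gothg$. One has
$\gothh=R\alpha_i\oplus\alpha_i^\perp$. Accordingly, $\pi$ is the tensor product
of the boson of \S\ref{sec-Vir}, with parameters $(\eps_1,\ell_i\eps_2)$, and
the bosons $\pi_i^\perp$ attached to $\alpha_i^\perp$. In these terms
$A_i=\Vir\otimes\pi_i^\perp$. It is a direct summand of $\pi$, and its formation
commutes with base change.

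We use two known results. The first is Chevalley's theorem
\cite[Ch.~V, \S5]{Bu}. Over a field in which $|W|$ is invertible, the ring
$S(\gothh)^W$ is freely generated by homogeneous polynomials $P_1,\dots,P_r$.
Their degrees $m_1,\dots,m_r$ do not depend on the field, and their Jacobian is
a nonzero multiple of the product of the positive roots. Over such a field $W$
acts faithfully on $\gothh$, so distinct positive roots are not proportional.

The second is the theorem of Feigin and Frenkel \cite{FF},
\cite[Ch.~15]{FB}. For $R=\bfC$ and generic $\eps_1/\eps_2$, the Miura map
identifies the Drinfeld--Sokolov reduction $\calW^k(\gothg)$ with
$\bigcap_iA_i$, and the character of this algebra is
\begin{equation}\label{eq-char}
\prod_{l=1}^r\prod_{n\ge m_l}(1-q^n)^{-1}\ .
\end{equation}

\begin{prop}\label{prop-W}
The algebra $\calW_R$ is a direct summand of $\pi_R$, and its formation commutes
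with base change. Over a field, $\gr\,\calW$ is the polynomial ring in the
$T^{(n)}P_l$.
\end{prop}

\begin{proof}
Let first $R$ be a field. We use the usual codimension two argument. Put
$X=\Spec\,S(\gothh)$. Then $\gr\,\pi$ and $\gr\,A_i$ are the rings of functions
on the arc spaces of $X$ and $X/s_i$.

Let $f\in\bigcap_i\gr\,A_i$. Then $f$ is $W$-invariant. Hence, for $N$ large, it
is a function on the jet scheme $J_N(X/s_\alpha)$ for every root $\alpha$. The
map $X\to X/W$ is a $W$-torsor over the regular locus, and so is the induced map
of jet schemes. Thus $f$ is a rational function on $J_N(X/W)$.

Let $X_\alpha\subset X$ be the open set where no root other than $\pm\alpha$
vanishes. By the formula for the Jacobian, the maps $X_\alpha/s_\alpha\to X/W$
are \'etale. They cover $X/W$ outside a subset of codimension at least two. Both
properties pass to jet schemes. So $f$ is regular in codimension one on the
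affine space $J_N(X/W)$, and hence it is regular. We have shown that
$$
\gr\,\calW\subset R[T^{(n)}P_l:n\ge0,\ 1\le l\le r]\ .
$$
The right hand side has character \eqref{eq-char}.

Now let $R=\bfZ[1/|W|][\eps_1,\eps_2]$. In each weight,
$\pi\to\bigoplus_i\pi/A_i$ is a map of finitely generated projective modules. At
the generic point the dimension of its kernel is given by \eqref{eq-char}. At
any other point the dimension is no smaller, by semicontinuity, and no larger,
by the above inclusion. So the inclusion is an equality, and the map has
constant rank. Since $R$ is reduced, the cokernel is projective, and the
proposition follows.
\end{proof}

Over $\bfC$, the Miura map is injective at every level and depends polynomially
on the level (see \cite{A}). By the proposition, its image is therefore
$\bigcap_iA_i$ at every level.

Over $\Bbbk[\eps_1,\eps_2]$, the algebra $\calW$ is graded by the total degree
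in the variables $a_{-n}$ and $\eps_j$. We fix elements $w_l\in\calW$, of weight
and total degree $m_l$, which specialize to $P_l$ at $\eps_1=\eps_2=0$. For all
values of the parameters, $w_l$ then has symbol $P_l$.

\subsection{Central elements of the $W$-algebra}

\begin{prop}\label{prop-center}
Over $\Bbbk$, the domain $Z(\pi)$ is algebraic over $Z_0=Z(\pi)\cap\calW$.
\end{prop}

\begin{proof}
Let $Z$ be generated by all $a_{-n}^p$ and $a_{-pn}$. It contains the $p$-th
power of every central element, so it suffices to treat $Z$.
\medskip

Step 1. Let $\pi^{[1]}$ and $\pi^{[2]}$ be the commutative free boson algebras
with parameters $(0,\eta_1)$ and $(\eta_2,0)$. Let $w_l^{[j]}\in\pi^{[j]}$ be
the specializations of $w_l$. Define injective homomorphisms of commutative
algebras
$$
\varphi_j:\pi^{[j]}\to Z\ ,\qquad a_{-n}\mapsto a_{-n}^p-\lambda_ja_{-pn}
\quad(a\text{ in the root lattice})\ .
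$$
They satisfy $\varphi_jT^{(n)}=T^{(pn)}\varphi_j$. Denote their images by $Z_j$.

Replacing $\eps_2$ by $\ell_i\eps_2$ does not change $\lambda_1,\lambda_2$ or
$\eta_2$, and it multiplies $\eta_1$ by $\ell_i$. So $\varphi_j$ takes
$\omega_i\in\pi^{[j]}$ to the element $\mu_j$ of the $i$-th boson. By
Proposition \ref{prop-mu}, $\varphi_j$ maps the subalgebra $A_i$ of $\pi^{[j]}$
into the subalgebra $A_i$ of $\pi$. Hence
$\varphi_j(T^{(n)}w_l^{[j]})\in Z_0$.
\medskip

Step 2. {\it $Z_1$ and $Z_2$ are algebraic over $Z_0$.} Let $N$ be a power of
$p$ with $N\ge\max m_l$. If $m,n<N\le m+n$, then $p$ divides $\binom{m+n}{n}$.
So the $rN$ elements $T^{(n)}w_l^{[j]}$ with $n<N$ are polynomials in the $rN$
variables $T^{(m)}\alpha_i$ with $m<N$. They are algebraically independent,
since their symbols are. Hence these variables are algebraic over them. Now
apply $\varphi_j$.
\medskip

Step 3. If $\lambda_1\ne\lambda_2$, then $Z_1$ and $Z_2$ generate $Z$, and we
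are done. To treat the remaining case, carry out Step 1 over
$\Bbbk[\eps_1,\eps_2]$. Modulo $\lambda_1-\lambda_2$ one has
$\varphi_1=\varphi_2$ and $\eta_1=\eta_2=0$. Hence
$$
H_l=\bigl(\varphi_2(w_l^{[2]})-\varphi_1(w_l^{[1]})\bigr)/(\lambda_1-\lambda_2)
$$
lies in $Z$. It lies in $\calW$ by Proposition \ref{prop-W}. At a point where
$\lambda_1=\lambda_2$, Taylor's formula gives
$$
H_l\in\sum_i\varphi_1\Bigl(\frac{\partial P_l}{\partial\alpha_i}\Bigr)\,
(\alpha_i)_{-p}+Z_1\ .
$$
The Jacobian is nonzero, so all $(\alpha_i)_{-p}$ lie in the field generated by
$Z_0$ and $Z_1$. This field is stable under the operators $T^{(n)}$. So it
contains $a_{-pn}=T^{(pn-p)}a_{-p}$, and then also $a_{-n}^p$. By Step 2, it is
algebraic over $Z_0$.
\end{proof}

\subsection{The braid relations}
From now on $\eps_1,\eps_2\in\calO$. The completions of $\pi_\calO$ and
$\calW_\calO$ are integral models, since $\gr\,\ol\pi$ is a domain. By
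Proposition \ref{prop-W}, $\ol\calW=\bigcap_i\ol A_i$.

Put $Q=Q(\pi)$. Degrees and symbols extend to $\ol Q$, the symbol of $v/c$ being
the quotient of the symbols of $v$ and $c$. By \eqref{eq-loc}, one still has
$\deg u_{(n)}v\le\deg u+\deg v$, and symbols multiply under the $(-1)$-st
product.

\begin{lem}\label{lem-rigid}
Let $\gamma$ be an automorphism of $Q$ which is the identity on $\calW$. If
$\ol\gamma(\alpha_i)$ has symbol $\alpha_i$ for all $i$, then $\gamma=1$.
\end{lem}

\begin{proof}
Let $D:\ol\pi\to\ol Q$ be either $\ol\gamma-1$ or a derivation which vanishes on
$\ol\calW$. We claim that $D=0$. If not, put $m+1=\max_i\deg D\alpha_i$, and let
$\xi_i$ be the part of $D\alpha_i$ of degree $m+1$. Not all $\xi_i$ vanish.

Expand the value of $D$ on a monomial of degree $n$. In the case
$D=\ol\gamma-1$ one has $m<0$, so the terms in which $D$ occurs more than once
have degree less than $n+m$. In both cases, then, $D$ raises degrees by at most
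$m$, and the part of $Dw_l$ of degree $m_l+m$ is
$\sum_i(\partial P_l/\partial\alpha_i)\,\xi_i$. Since $Dw_l=0$ and the Jacobian
is nonzero, all $\xi_i$ vanish. This contradiction proves the claim.

Thus $\gamma\equiv1$ on $\pi$ modulo $\varpi$. If $\gamma\equiv1$ on $\pi$
modulo $\varpi^n$, then $(\gamma-1)/\varpi^n$ reduces to a derivation vanishing
on $\ol\calW$. So the congruence holds modulo $\varpi^{n+1}$. Hence $\gamma=1$
on $\pi$, and therefore on $Q$.
\end{proof}

Let $\Theta_i$ and $d_i$ be the elements $\Theta$ and $d$ of the $i$-th boson.
By Theorem \ref{theor-rankone}, Lemma \ref{lem-quadratic} applies to
$A_i\subset\pi$. It gives
\begin{equation}\label{eq-split}
\ol\pi[d_i^{-1}]=\ol A_i[d_i^{-1}]\oplus\ol A_i[d_i^{-1}]\,\Theta_i\ ,
\end{equation}
and an involution $\widetilde s_i$ of $Q$ which is the identity on $A_i$.

\begin{prop}
The assignment $s_i\mapsto\widetilde s_i$ defines a faithful action of $W$ on
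$Q$. On $\ol Q$ it preserves degrees, and it induces the linear action on
symbols.
\end{prop}

\begin{proof}
The linear reflection $s_i$ fixes the symbols of elements of the first summand
in \eqref{eq-split}, and changes the sign of those of the second. So there is no
cancellation between the two. It follows that $\widetilde s_i$ preserves degrees
and acts on symbols as $s_i$. Hence the group generated by the $\widetilde s_i$
maps onto $W$. The kernel is trivial by Lemma \ref{lem-rigid}.
\end{proof}

We now write $s_i$ for $\widetilde s_i$.

\subsection{Galois theory}

\begin{proof}[Proof of parts (i) and (ii) of the Main Theorem]
Let $F$ and $F_0$ be the fields of fractions of $Z(\ol\pi)$ and $Z_0$. Put
$\ol Q_0=F_0\ol\calW$.
\medskip

Step 1. {\it $\ol Q^W=\ol Q_0$.} By Proposition \ref{prop-center}, every nonzero
$c\in Z(\ol\pi)$ divides, in the ring $Z_0[c]$, a nonzero element of $Z_0$. It
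follows that $\ol Q=F_0\ol\pi$. It also follows that there is a nonzero
$\Delta\in Z_0$ which, for every $i$, is divisible by $d_i$ in
$Z_0[d_i]\subset\ol A_i$.

Let $v\in\ol\pi$ be $W$-invariant. By \eqref{eq-split}, $d_i^nv\in\ol A_i$ for
large $n$. Hence $\Delta^nv\in\bigcap_i\ol A_i=\ol\calW$. This proves the claim.
\medskip

Step 2. The center of $\ol Q$ is $F$, and $F^W=F\cap\ol Q_0=F_0$. The action of
$W$ on $F$ is faithful, as one sees on the symbols $a_{-1}^p$. So $F/F_0$ is a
Galois extension with group $W$. By Galois descent,
\begin{equation}\label{eq-descent}
\ol Q=F\otimes_{F_0}\ol Q_0\ .
\end{equation}
In particular, central elements of $\ol\calW$ are central in $\ol Q$. Thus
$Z(\ol\calW)=Z_0$. Proposition \ref{prop-loc} now gives a homomorphism
$Q(\calW)\to Q^W$, whose reduction is the inclusion of $\ol Q_0$. It is
injective, since its reduction is.

By Step 1, every $v\in Q^W$ has the form $v_0+\varpi v_1$ with
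$v_0\in Q(\calW)$, and then $v_1\in Q^W$. Iterating, we get $Q^W=Q(\calW)$.

An isometric automorphism $\gamma$ which is the identity on $\calW$ acts on $F$
as some $w\in W$. By \eqref{eq-descent}, $w^{-1}\gamma$ is the identity modulo
$\varpi$. So $\gamma=w$ by Lemma \ref{lem-rigid}. This proves (i).
\medskip

Step 3. Applying annihilation operators to a nonzero element of $\ol\pi$, one
reaches a nonzero central element. So $\ol Q$ is irreducible as a module over
itself. By \eqref{eq-descent}, the same is true of $\ol Q_0$. The endomorphism
ring of this module is the center $F_0$. Hence every $\ol Q_0$-submodule of
$\ol Q$ has the form $F'\otimes_{F_0}\ol Q_0$, for an $F_0$-subspace
$F'\subset F$.

Let $V$ be the unit ball of a closed intermediate subalgebra. Then
$\ol V=F'\otimes_{F_0}\ol Q_0$, where $F'=F\cap\ol V$ is an intermediate field.
So $F'=F^H$ and $\ol V=\ol Q^H$ for a subgroup $H\subset W$.

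Suppose that $h\in H$ is the identity on $V$ modulo $\varpi^n$, with $n\ge1$.
Then $(h-1)/\varpi^n$ reduces to a derivation $\ol V\to\ol Q$. It vanishes on
$\ol Q_0$ and on the $p$-th powers of elements of $F'$. These powers generate
the separable extension $F'/F_0$, so the derivation is zero. By induction,
$V\subset Q^H$. Successive approximation, as in Step 2, gives $V=Q^H$.

Finally, for every subgroup $H$ the reduction of $Q^H$ is $\ol Q^H$, because
$|H|$ is a unit in $\calO$. So $Q^H$ determines $H$. This proves (ii).
\end{proof}

\begin{rems}
(i) One denominator is enough. The same proof shows that $W$ preserves
$\pi\langle\Delta^{-1}\rangle$, with invariants
$\calW\langle\Delta^{-1}\rangle$. Thus $\Delta$ plays the role of the
discriminant.

(ii) For $\gothg=sl_2$ and $\eps_1+\eps_2=0$, uniqueness in Lemma
\ref{lem-quadratic} gives $s(a)=-a$. The even part of $\pi_K$ is larger than
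$\Vir$. So some restriction on the level is needed in part (iii) of the Main
Theorem, although none is needed in part (i).
\end{rems}

\subsection{Ordinary invariants and essential singularities}
Assume that $\eps_1\eps_2\ne0$. For the $i$-th boson we use the notation of
\S\ref{subsec-boson}, with $\ell_i\eps_2$ renamed $\eps_2$. The operators
$L_n=\omega_n/2g$ satisfy the usual Virasoro relations. By the Kac determinant
formula \cite{KR}, the Verma module with $\omega_0$-eigenvalue $x^2-2\eps x$ is
reducible if and only if
\begin{equation}\label{eq-Kac}
x-\eps=\pm(m\eps_1+n\eps_2)\quad\text{for some integers }m,n\ge1\ .
\end{equation}

\begin{proof}[Proof of part (iii)]
In the quotient of one boson by $\Vir$, the image of $a$ is a highest weight
vector with $L_0$-eigenvalue $1$. This corresponds to $x=2\eps_1$, and then
\eqref{eq-Kac} forces $-\eps_1/\eps_2\in\bfQ_{>0}$, which is excluded. So the
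Verma module is irreducible. Comparing characters, we see that it is the whole
quotient.

It follows that $\pi_K/A_i$ is an irreducible $A_i$-module. The elements of
$\pi_K$ fixed by $s_i$ form an $A_i$-submodule, which contains $A_i$ but not
$\alpha_i$. So it equals $A_i$. It remains to intersect over $i$.
\end{proof}

\begin{proof}[Proof of part (iv)]
By \eqref{eq-loc}, $a_0=0$ on $\Frac(\pi)$. Call a vector $u$ {\it finite} if
$a_nu=0$ for large $n$. For such $u$, let $N(u)$ be the least $N\ge0$ such that
$a_nu=0$ for all $n>N$. By \eqref{eq-modes}, if $N(u)=0$ then $L_0u=0$, and if
$N=N(u)>0$ then $\omega_{2N}u=a_N^2u$. Recall also that
$[L_m,a_n]=-na_{m+n}$ for $m+n\ne0$.

{\it If $u\ne0$ is finite, $L_mu=0$ for $m\ge1$, and $L_0u=hu$, then $h$ is an
integer and $h\ge N(u)$.} This is clear if $N=N(u)$ is zero. Otherwise
$u'=a_Nu$ satisfies the same hypotheses, with $h-N$ in place of $h$. Moreover
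$N(u')<N$, since $a_Nu'=\omega_{2N}u=0$. The claim follows by induction on $N$.

Put $b=s_i(a)$. Since $s_i$ fixes $\omega$, one has $L_0b=b$,
$L_1b=-2\eps\vac$, and $L_mb=0$ for $m\ge2$. Suppose that $b$ is finite. Then
$N=N(b)\ge1$, and the claim applies to $u=a_Nb$ with $h=1-N$. Hence $N=1$ and
$N(u)=0$.

The vector $b-g^{-1}a_{-1}u$ is annihilated by all $a_n$ with $n\ge0$, and so by
$L_0$. It is also fixed by $L_0$, so it is zero. Applying $L_1$ gives
$-2\eps\vac=-2\eps g^{-1}u$. Since $\eps\ne0$, we get $u=g\vac$ and $b=a$. This
is false, because $\ol b$ has symbol $-a$.
\end{proof}

\subsection{The Liouville reflection operator}
Let $\gothg=sl_2$ and $\eps_1\eps_2\ne0$. Suppose that
$x\notin\bfZ\eps_1+\bfZ\eps_2$. By \eqref{eq-Kac}, the Fock modules $F_x$ and
$F_{2\eps-x}$ over $K$ are isomorphic to the same irreducible Verma module. The
{\it reflection operator} is the isomorphism of Virasoro modules
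$$
\mathsf R:F_{2\eps-x}\to F_x\ ,\qquad\mathsf R\,|2\eps-x\rangle=|x\rangle\ .
$$
It was introduced in \cite{ZZ}. Up to a change of sign of the boson, it is the
instanton $R$-matrix of Maulik and Okounkov \cite[\S13.4 and Ch.~14]{MO}.

Over $\Bbbk$, the weight-preserving modes of $d$ and $\Theta$ act on $|x\rangle$
by monic polynomials $d(x)$ and $\Theta(x)$. Here $\Theta(x)$ divides $d(x)$,
and $\Theta(x)=f^p-\eta_1^{p-1}f$ with $f=x^p-\lambda_1x$. So $\Theta(x)$
vanishes on $\bfF_p\eps_1+\bfF_p\eps_2$. The hypothesis below excludes only
finitely many residue classes, and can always be met by enlarging $K$.

\begin{theor}\label{theor-Liouville}
Let $x\in\calO$ satisfy $d(\ol x)\ne0$. Then
\begin{itemize}
\item[(i)] the action of $\pi$ on the completion of $F_x$ extends to
$\pi\langle d^{-1}\rangle$, and $s(a)$ acts by the field
$\mathsf R\,a(z)\,\mathsf R^{-1}$;
\item[(ii)] the numbers $r_m$, $m\ge1$, defined by
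$a_m\mathsf R\,a_{-m}|2\eps-x\rangle=r_m|x\rangle$, lie in $\calO$, and
$m\mapsto r_m$ extends to a continuous function on $\bfZ_p$.
\end{itemize}
\end{theor}

\begin{proof}
(i) Consider the Fock module over $\calO/\varpi^n$. A central element of
$\pi/\varpi^n$ of weight $m$ acts on it by $z^{-m}$ times a power series, whose
coefficients commute with all modes. For a lift of a power of $d$, the constant
term of this series is a unit. So \eqref{eq-loc} defines an action of the
localization, and we pass to the limit in $n$.

The modes $b_n$ of $b=s(a)$ satisfy $[L_0,b_n]=-nb_n$. Hence they preserve
$F_x$, those with $n>0$ annihilate $|x\rangle$, and $b_0|x\rangle=x'|x\rangle$
for some $x'$. They also satisfy the commutation relations of the $a_n$, as well
as \eqref{eq-modes}. So there is a homomorphism of Virasoro modules
$\iota:F_{x'}\to F_x$ with $\iota|x'\rangle=|x\rangle$ and
$\iota a_n=b_n\iota$. In particular, $x'=x$ or $x'=2\eps-x$.

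If $x'=x$, then $\iota=1$, and $s(v)$ acts as $v$ for all $v\in\pi$. Modulo
$\varpi$, this contradicts $s\Theta=-\Theta$ and $\Theta(\ol x)\ne0$. Therefore
$x'=2\eps-x$ and $\iota=\mathsf R$.

(ii) By (i) and the commutator formula,
$$
r_m|x\rangle=[a_m,b_{-m}]\,|x\rangle
=\sum_{j\ge0}\binom mj(a_{(j)}b)_{(-j)}|x\rangle\ .
$$
The elements $a_{(j)}b$ lie in the unit ball and tend to zero. So the right hand
side is a uniformly convergent Mahler series in $m$ with integral coefficients.
\end{proof}

\begin{thebibliography}{AKM}

\bibitem[A]{A} T.~Arakawa, {\it Introduction to W-algebras and their
representation theory}, in: Perspectives in Lie Theory, Springer INdAM Series
19, 2017.

\bibitem[AKM]{AKM} T.~Arakawa, T.~Kuwabara and F.~Malikov, {\it Localization of
affine W-algebras}, Comm. Math. Phys. 335 (2015).

\bibitem[AW]{AW} T.~Arakawa and W.~Wang, {\it Modular affine vertex algebras and
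baby Wakimoto modules}, arXiv:1503.00395.

\bibitem[Bo]{Bo} R.~Borcherds, {\it Vertex algebras, Kac--Moody algebras, and
the Monster}, Proc. Nat. Acad. Sci. USA 83 (1986).

\bibitem[Bu]{Bu} N.~Bourbaki, {\it Groupes et alg\`ebres de Lie}, Ch. IV--VI,
Hermann, 1968.

\bibitem[DL]{DL} G.~Dhillon and I.~Losev, {\it Affine Harish-Chandra center in
positive characteristic}, arXiv:2609.23560.

\bibitem[FB]{FB} E.~Frenkel and D.~Ben-Zvi, {\it Vertex Algebras and Algebraic
Curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, {\it Integrals of motion and quantum
groups}, in: Lecture Notes in Math. 1620, Springer, 1996.

\bibitem[FH]{FH} E.~Frenkel and D.~Hernandez, {\it Weyl group symmetry of
$q$-characters}, arXiv:2211.09779.

\bibitem[FM]{FM} C.~Franc and G.~Mason, {\it $p$-adic vertex operator algebras},
arXiv:2207.07455.

\bibitem[I]{I} R.~Inoue, {\it Cluster realization of Weyl groups and
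$q$-characters of quantum affine algebras}, Lett. Math. Phys. 111 (2021).

\bibitem[K]{K} V.~G.~Kac, {\it Non-Archimedean vertex algebras}, arXiv preprint,
April 2023.

\bibitem[KR]{KR} V.~G.~Kac and A.~K.~Raina, {\it Bombay Lectures on Highest
Weight Representations of Infinite Dimensional Lie Algebras}, World Scientific,
1987.

\bibitem[M]{M} G.~Mason, {\it Vertex rings and their Pierce bundles},
arXiv:1707.00328.

\bibitem[MO]{MO} D.~Maulik and A.~Okounkov, {\it Quantum groups and quantum
cohomology}, Ast\'erisque 408 (2019).

\bibitem[SV]{SV} A.~Stewart and V.~Vologodsky, {\it On the center of the ring of
differential operators on a smooth variety over $\bfZ/p^n\bfZ$}, Compos. Math.
149 (2013).

\bibitem[ZZ]{ZZ} A.~B.~Zamolodchikov and Al.~B.~Zamolodchikov, {\it Conformal
bootstrap in Liouville field theory}, Nuclear Phys. B 477 (1996).

\end{thebibliography}

\end{document}
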